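\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\idist}[1]{\langle#1\rangle}

\begin{document}

\title{Badly approximable affine forms and lattice point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kim and Lim bounded the Hausdorff dimension of the set of $\eps$-badly approximable matrices for a fixed target, and of the set of $\eps$-badly approximable targets for a fixed matrix. They also showed that the second set has full dimension for some $\eps$ exactly when the matrix is singular on average. We give short proofs of all three theorems, using only Minkowski's convex body theorem and Mahler's compactness criterion. The main step is a direct proof that the number of lattice points in a cube contracts on average under expanding translates. For a fixed target we obtain a stronger result: for arbitrary weights, the codimension is at least a constant times $\eps/\log(1/\eps)$.
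\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
By Dirichlet's theorem, the multiples $q\alpha$ of a real number come within $1/|q|$ of an integer infinitely often. Inhomogeneous approximation asks how close they come to another point $b$ of the circle, the target. Writing $\idist{\cdot}$ for the distance to $\Z$, one has $\liminf_{|q|\to\infty}|q|\idist{q\alpha-b}=0$ for almost every pair $(\alpha,b)$; see \cite[Chapter VII]{Cas57}. Our subject is the size of the set where this, or its analogue for matrices, fails by a definite amount.

Fix $m,n\geq1$ and put $d=m+n$. Fix also weights $r_1\geq\dots\geq r_m>0$ and $s_1\geq\dots\geq s_n>0$ with $\sum r_i=\sum s_j=1$. We speak of the unweighted case when all $r_i=1/m$ and all $s_j=1/n$. For $z\in\R^m$ and $q\in\R^n$ let
\[
\|z\|_\br=\max_i|z_i|^{1/r_i},\qquad \|q\|_\bs=\max_j|q_j|^{1/s_j},\qquad \idist{z}_\br=\min_{p\in\Z^m}\|z+p\|_\br .
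\]
A matrix $A\in M_{m,n}(\R)$ is \emph{$\eps$-bad} for $b\in\R^m$ if
\[
\liminf_{q\in\Z^n,\ \|q\|_\bs\to\infty}\|q\|_\bs\idist{Aq-b}_\br\geq\eps .
\]
The two sets to be studied are
\[
\Bad^b(\eps)=\{A: A\text{ is $\eps$-bad for }b\},\qquad
\Bad_A(\eps)=\{b: A\text{ is $\eps$-bad for }b\}.
\]

In the unweighted case, the union of either family over $\eps>0$ has full Hausdorff dimension \cite{ET11,BHKV10}. For a single $\eps$ the dimension can drop. When $b=0$, quantitative bounds are due to Broderick and Kleinbock \cite{BK15} and Simmons \cite{Sim18}, and with weights to Kleinbock and Mirzadeh \cite{KM20}. For general $b$, Kim, Kim and Lim \cite[Theorem 1.1]{KKL} proved in the unweighted case that $\dim_H\Bad^b(\eps)\leq mn-c_0\eps^{M_0}$, with $c_0,M_0>0$ depending only on $d$. We prove their theorem in the following stronger form.

\begin{thm}\label{thm:b}
There is $c_0>0$, depending only on the weights, such that for all $b\in\R^m$ and $0<\eps\leq1/2$,
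\[
\dim_H\Bad^b(\eps)\leq mn-c_0\frac{\eps}{\log(1/\eps)} .
\]
\end{thm}

Thus any $M_0>1$ is admissible. By \cite{Sim18}, no $M_0<1$ is.

For a fixed matrix, Lim, de Saxc\'e and Shapira \cite{LSS19} found that the dimension drops for almost every $A$. The relevant condition is the following one: $A$ is \emph{singular on average} if, for every $\eps>0$, the set of $l\in\N$ for which
\begin{equation}\label{eq:sing}
\idist{Aq}_\br<\eps2^{-l},\qquad 0<\|q\|_\bs<2^l
\end{equation}
has a solution $q\in\Z^n$ has density one.

\begin{thm}[{\cite[Theorem 1.2]{KKL}}]\label{thm:A}
If $A$ is not singular on average, there is $c(A)>0$ such that for all $0<\eps\leq1/2$,
\[
\dim_H\Bad_A(\eps)\leq m-c(A)\frac{\eps}{\log(1/\eps)} .
\]
\end{thm}

The hypothesis cannot be weakened. For $m=n=1$, the next theorem goes back to Bugeaud, Kim, Lim and Rams \cite{BKLR21}.

\begin{thm}[{\cite[Theorem 1.3]{KKL}}]\label{thm:full}
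For $A\in M_{m,n}(\R)$ the following are equivalent.
\begin{enumerate}
\item $\dim_H\Bad_A(\eps)=m$ for some $\eps>0$.
\item $A$ is singular on average.
\end{enumerate}
\end{thm}

\begin{rem}
A restriction on $\eps$ is implicit in the two upper bounds of \cite{KKL}, whose right-hand sides can otherwise be negative. For instance, if $b\notin\Z^m$ then $0\in\Bad^b(\eps)$ for every $\eps$. The value $1/2$ plays no role: the sets shrink as $\eps$ grows, so it can be replaced by any number less than $1$ after decreasing the constants.
\end{rem}

\subsection{Discussion of the proofs}
The upper bounds in \cite{KKL} come from an effective form of entropy rigidity. For a fixed target, that proof also needs two effective equidistribution theorems and the covering theorem of \cite{KKLM17}. The lower bound there comes from a transference theorem, a modified Bugeaud--Laurent sequence of best approximations, and a Cantor set construction from \cite{CGGMS}. None of these results is used below.

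We do keep the dynamical language of \cite{Dan85,Kle99}. Let $X=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, and put
\[
a_t=\operatorname{diag}(2^{r_1t},\dots,2^{r_mt},2^{-s_1t},\dots,2^{-s_nt}),\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}.
\]
To $A$ and $b$ we attach a lattice and a translate of it,
\[
x_A=u_A\Z^d,\qquad y_{A,b}=x_A-(b,0)=\{(Aq+p-b,q):p\in\Z^m,\ q\in\Z^n\}.
\]

Both upper bounds come from removing holes. When $a_tx_A$ lies in a fixed compact set, every translate of it contains a vector of moderate size. That vector excludes a proportion $\gg\eps$ of the nearby targets, or of the nearby matrices. The hole becomes visible after about $\log(1/\eps)$ further units of time, which explains the shape of the bounds. Arguments of this kind appear in \cite{BK15,KM20} for $b=0$. For a fixed matrix in the unweighted case, Koivusalo and Ward \cite{KW26} recently combined such holes with the theory of mean porosity \cite{KR97}. They bound even the packing dimension, and without the logarithm, but they need holes at a set of scales of positive lower density. The hypothesis of Theorem \ref{thm:A} gives only positive upper density.

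When $b$ is fixed, the lattice moves with $A$, and we must control its time outside compact sets. The usual tool is a height function that contracts on average. Such functions are built in \cite{EMM98,KKLM17,AG24} from integral estimates in all exterior powers of $\R^d$, and they are combined with holes in \cite{KM23}. We use instead
\[
N(x)=\#(x\cap[-1,1]^d).
\]
It is classical that $N(x)$ is comparable to the largest reciprocal covolume of a sublattice of $x$ (see \cite{Sch68}); for another use of this count in inhomogeneous approximation, see \cite{KN26}. Our point is that the contraction of $N$ can be proved directly, one vector at a time and for all weights (Proposition \ref{prop:contr}). Holes and contraction then merge into a single inequality once a suitable constant is added to $N$. We borrow this device from the proof of Harris' theorem by Hairer and Mattingly \cite{HM11}.

For the lower bound we use the classical fact that a short dual vector obstructs inhomogeneous approximation \cite[Chapter V]{Cas57}, as do \cite{BL05,BHKV10,BKLR21,CGGMS,KKL}. The principle that sparse lacunary conditions cost no dimension goes back to Erd\H os and Taylor \cite{ErT57}. Our simplifications are to choose the dual vectors greedily, and to replace the Cantor set by an identity $\Bad_A(\eps)-Z=\R^m$ in which $Z$ has box dimension zero.

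Section \ref{sec:count} proves the contraction inequality, and Section \ref{sec:prelim} sets up the coverings and the passage to lattices. Theorems \ref{thm:A}, \ref{thm:b} and \ref{thm:full} are proved in Sections \ref{sec:A}, \ref{sec:b} and \ref{sec:full}, in that order.

\section{Contraction of the lattice point count}\label{sec:count}

From now on $\sigma=\min(r_m,s_n)$, so that every weight lies in $[\sigma,1]$. We write $\|\cdot\|$ for the supremum norm of a vector or of the entries of a matrix, $|S|$ for the Lebesgue measure of a set $S$, and $v=(v^+,v^-)\in\R^m\times\R^n$ for vectors in $\R^d$. Cubes and boxes have sides parallel to the axes, and $\N=\{1,2,\dots\}$. Implied constants depend only on the weights unless a subscript says otherwise.

\subsection{Counting in boxes}
Let $N(x,\rho)$ be the number of $v\in x$ with $\|v\|\leq\rho$, so that $N(x)=N(x,1)$. A cube of side $1$ contains at most $N(x)$ points of $x$, as one sees by subtracting one of these points from the others. Hence
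\begin{equation}\label{eq:double}
N(x,d+3)\ll N(x),\qquad N(u_Bx)\leq N(x,d)\ll N(x)\quad\text{if }\|B\|\leq1 .
\end{equation}

\begin{lem}\label{lem:count}
Let $x\in X$.
\begin{enumerate}
\item If $0<\rho\leq d$, the number of nonzero $v\in x$ with $\|v\|\leq\rho$ is $\ll\rho N(x)$.
\item If $P=\prod_{i=1}^d[-\lambda_i,\lambda_i]$ with all $\lambda_i\geq\lambda\geq1$, then
\[
\#(x\cap P)\ll|P|\,\bigl(1+N(x)/\lambda\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If there is such a vector, some integer multiple $w$ of it has $2\rho<\|w\|\leq3\rho$. Translate the set $\{v\in x:\|v\|\leq\rho\}$ by $kw$ for the integers $0\leq k\leq1/\rho$. This gives at least $1/\rho$ disjoint sets of lattice vectors of norm at most $d+3$. So $N(x,\rho)\leq\rho N(x,d+3)\ll\rho N(x)$.

(2) Suppose that $x\cap P$ contains $d$ independent vectors. The parallelepiped they span lies in $dP$ and contains a fundamental domain $F$ for $x$. The sets $v+F$ with $v\in x\cap P$ are disjoint, have volume $1$, and lie in $(d+1)P$. Thus $\#(x\cap P)\ll|P|$.

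Otherwise $x\cap P$ lies in a hyperplane, which for some $k$ has an equation $v_k=\sum_{i\neq k}c_iv_i$ with all $|c_i|\leq1$. The part of this hyperplane inside $P$ is covered by $\ll|P|/\lambda_k$ cubes of side $1$, and each of them contains at most $N(x)$ points of $x$.
\end{proof}

\subsection{The contraction inequality}

\begin{prop}\label{prop:contr}
For all $x\in X$ and $t\in\N$,
\[
\int_{\|B\|\leq1}N(a_tu_Bx)\,dB\ll1+t2^{-\sigma t}N(x).
\]
\end{prop}

\begin{proof}
The integral equals $\sum_{v\in x}\pi(v)$, where $\pi(v)$ is the measure of the set of $B$ with $\|B\|\leq1$ such that
\[
|v_i^++(Bv^-)_i|\leq2^{-r_it}\quad(1\leq i\leq m),\qquad |v_j^-|\leq2^{s_jt}\quad(1\leq j\leq n).
\]
The zero vector contributes $2^{mn}$. If $v^-\neq0$, integrating first over the column of $B$ that multiplies a largest coordinate of $v^-$ gives
\begin{equation}\label{eq:pi}
\pi(v)\ll\prod_{i=1}^m\min\bigl(1,\,2^{-r_it}/\|v^-\|\bigr).
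\end{equation}

Sort the nonzero $v$ with $\pi(v)>0$ according to the least $\rho\in2^{\Z}$ with $\rho\geq\max(\|v^-\|,2^{-\sigma t})$. Then
\[
\|v^+\|\leq2^{-\sigma t}+n\rho\leq d\rho,\qquad 2^{-\sigma t}\leq\rho<2^{s_1t+1}.
\]
In particular $\rho$ takes $\ll t$ values. We bound the contribution of each.

\emph{Case $\rho\leq1$.} Either $\rho<2^{1-\sigma t}$, or else $\|v^-\|>\rho/2$ and \eqref{eq:pi} applies. Either way $\pi(v)\ll2^{-\sigma t}/\rho$. By Lemma \ref{lem:count}(1) there are $\ll\rho N(x)$ such vectors, so together they contribute $\ll2^{-\sigma t}N(x)$.

\emph{Case $\rho\geq2$.} Now $\|v^-\|>\rho/2$, so $\pi(v)\ll2^{-t}\rho^{-m}$ by \eqref{eq:pi}. These vectors lie in the box
\[
[-d\rho,d\rho]^m\times\prod_{j=1}^n[-\lambda_j,\lambda_j],\qquad\lambda_j=\min(\rho,2^{s_jt})\geq\lambda_n\geq1 .
\]
By Lemma \ref{lem:count}(2) and $\sum s_j=1$, together they contribute
\[
\ll2^{-t}\lambda_1\cdots\lambda_n\bigl(1+N(x)/\lambda_n\bigr)\leq2^{-s_1t}\rho+2^{-s_nt}N(x).
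\]

Finally, sum over $\rho$. The terms $2^{-s_1t}\rho$ form a geometric series with sum at most $4$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Boxes and dimension}
Give the coordinates of $\R^D$ weights $w_1,\dots,w_D\in(0,2]$. We will use the weights $r_i$ on $\R^m$ and the weights $r_i+s_j$ on $M_{m,n}(\R)$. For an integer $t\geq0$, a \emph{$t$-box} is a set
\[
\prod_{k=1}^D2^{-\lfloor w_kt\rfloor}[p_k,p_k+1),\qquad p\in\Z^D,
\]
regarded together with its level $t$. Its $k$-th side has length in $[2^{-w_kt},2^{1-w_kt})$. The $t$-boxes partition $\R^D$, and these partitions are nested. For $E\subset\R^D$, let $E(t)$ be the union of the $t$-boxes that meet $E$.

\begin{lem}\label{lem:dim}
Let $0<\kappa\leq1$ and $C>0$. If $|E(t)|\leq C2^{-\kappa t}$ for infinitely many $t$, then $\dim_HE\leq D-\kappa/2$.
\end{lem}

\begin{proof}
For such $t$, the set $E(t)$ is a union of at most $C(2^{2t})^{D-\kappa/2}$ dyadic cubes of side $2^{-2t}$.
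\end{proof}

\subsection{Passing to lattices}
We use two classical theorems \cite{Cas59}. Minkowski's theorem says that every $x\in X$ contains a nonzero vector of norm at most $1$. Mahler's criterion says that the sets
\[
K_\delta=\{x\in X:\|v\|\geq\delta\text{ for all nonzero }v\in x\},\qquad\delta>0,
\]
are compact, and that every compact subset of $X$ lies in one of them.

Being compact, $K_\delta$ is the image of a bounded subset of $\SL_d(\R)$. So it has a \emph{covering radius}, by which we mean a number $R\geq1$ such that every translate of every lattice in $K_\delta$ comes within distance $R$ of every point of $\R^d$.

For a vector $v=a_t(Aq+p-b,q)$ of $a_ty_{A,b}$ we have
\begin{equation}\label{eq:dani}
\|v^+\|_\br=2^t\|Aq+p-b\|_\br,\qquad\|v^-\|_\bs=2^{-t}\|q\|_\bs .
\end{equation}

\begin{lem}\label{lem:sing}
The matrix $A$ is singular on average if and only if $\{t\in\N:a_tx_A\in K\}$ has density zero for every compact $K\subset X$.
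\end{lem}

\begin{proof}
Let $h\in\N$. By \eqref{eq:dani}, a solution of \eqref{eq:sing} with $\eps=2^{-2h}$ gives a nonzero vector of $a_{l+h}x_A$ of norm less than $2^{-\sigma h}$. Conversely, let $0<\eps<1$, and suppose that $a_l(Aq+p,q)$ is a nonzero vector of norm less than $\eps$. Then $q\neq0$, and $q$ solves \eqref{eq:sing}. Both implications now follow from Mahler's criterion.
\end{proof}

Given $0<\eps\leq1/2$ and $T\in\N$, let $\cE_T$ be the set of pairs $(A,b)$ such that
\[
\|q\|_\bs\idist{Aq-b}_\br\geq\eps/2\quad\text{for all }q\in\Z^n\text{ with }\|q\|_\bs\geq2^T.
\]
If $A$ is $\eps$-bad for $b$, then $(A,b)\in\cE_T$ for some $T$. Moreover, $\cE_T$ is invariant under integer translations of $A$ and of $b$. By countable stability of Hausdorff dimension, it is enough to prove the two upper bounds for the slices of $\cE_T$ in the unit cube, with constants independent of $T$.

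\section{Upper bound for $\Bad_A(\eps)$}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:sing} there is $\delta>0$ such that $G=\{t\in\N:a_tx_A\in K_\delta\}$ has upper density greater than $\delta$. Let $R$ be a covering radius of $K_\delta$, and fix $h\in\N$ with $2^{\sigma h}>2R$. Let $\ell$ be the least integer with
\[
(6R)^{1/\sigma}2^{h-\ell}<\eps/2 ,
\]
so that $2^\ell\ll_A1/\eps$. Put $E=\{b\in[0,1)^m:(A,b)\in\cE_T\}$.

\medskip\noindent
\textbf{Claim.} If $t\geq T$ and $t+h\in G$, every $t$-box $Q$ contains a $(t+\ell)$-box disjoint from $E$.

\medskip
Let $b_0$ be the centre of $Q$. Choose $v=a_{t+h}(Aq+p-b_0,q)\in a_{t+h}y_{A,b_0}$ within distance $R$ of $(0,2Re_1)$. The $i$-th coordinate of $Aq+p-b_0$ has size at most $R2^{-r_i(t+h)}<\frac122^{-r_it}$, so $Aq+p\in Q$. Since $1\leq\|v^-\|\leq3R$, we also have
\[
2^T\leq\|q\|_\bs\leq(3R)^{1/\sigma}2^{t+h}.
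\]
Every $b$ in the $(t+\ell)$-box containing $Aq+p$ satisfies $\idist{Aq-b}_\br\leq2^{1/\sigma}2^{-t-\ell}$, and hence $\|q\|_\bs\idist{Aq-b}_\br<\eps/2$. This proves the claim.

\medskip
A $t$-box has volume in $[2^{-t},2^{m-t})$. With $\theta=2^{-m-\ell}$, it follows that $|E(t+\ell)|\leq(1-\theta)|E(t)|$ for every $t$ as in the claim. For infinitely many $M$, the interval $[T,M-\ell]$ contains at least $\delta M$ such $t$, and at least $\delta M/\ell$ of these are congruent modulo $\ell$. As $|E(t)|$ is non-increasing, for these $M$ we get
\[
|E(M)|\leq(1-\theta)^{\delta M/\ell}\leq2^{-\delta\theta M/\ell}.
\]
Lemma \ref{lem:dim} gives $\dim_HE\leq m-\delta\theta/(2\ell)$. Since $\theta\gg_A\eps$ and $\ell\ll_A\log(1/\eps)$, the theorem follows.
\end{proof}

\section{Upper bound for $\Bad^b(\eps)$}\label{sec:b}

Fix $b$, and put $E=\{A\in[0,1)^{mn}:(A,b)\in\cE_T\}$.

\subsection{Heights and holes}
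For a $t$-box $Q\subset M_{m,n}(\R)$ with centre $A_Q$, define its height by
\[
f(Q)=N(a_tx_{A_Q}).
\]
We use on $Q$ the coordinates $B_{ij}=2^{(r_i+s_j)t}(A-A_Q)_{ij}$. They range over a box centred at $0$ with side lengths in $[1,2)$, and they satisfy
\begin{equation}\label{eq:coord}
a_tx_A=u_Ba_tx_{A_Q},\qquad a_ty_{A,b}=u_Ba_ty_{A_Q,b}.
\end{equation}

\begin{lem}\label{lem:height}
There are $H\geq1$ and $\ell_0\in\N$, depending only on the weights, such that for every $\ell\geq\ell_0$ and every $t$-box $Q$,
\[
\sum_{Q'}\frac{|Q'|}{|Q|}f(Q')\leq\frac{f(Q)+H}{4},
\]
where $Q'$ runs over the $(t+\ell)$-boxes in $Q$.
\end{lem}

\begin{proof}
Let $A\in Q'$. By \eqref{eq:coord} for $Q'$ and \eqref{eq:double}, we have $f(Q')\ll N(a_{t+\ell}x_A)$. By \eqref{eq:coord} for $Q$, we have $a_{t+\ell}x_A=a_\ell u_Ba_tx_{A_Q}$. Averaging over $A\in Q$ and applying Proposition \ref{prop:contr}, we find that the sum is $\ll1+\ell2^{-\sigma\ell}f(Q)$.
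\end{proof}

\begin{lem}\label{lem:hole}
There are $\theta\in(0,1)$ and an integer $\ell\geq\ell_0$, depending only on $\eps$ and the weights, with $\theta\gg\eps$ and $\ell\ll\log(1/\eps)$, such that
\[
|Q\setminus E(t+\ell)|\geq\theta|Q|
\]
whenever $t\geq T$ and $Q$ is a $t$-box with $f(Q)\leq H$.
\end{lem}

\begin{proof}
Counting the multiples of a shortest vector shows that every lattice with $N(x)\leq H$ lies in $K_{1/H}$. Let $R$ be a covering radius of this set. Put $\eta=(12nR)^{-1/\sigma}\eps/4$, and let $\ell\geq\ell_0$ be the least integer with $12n^2R\,2^{-\sigma\ell}\leq\eta$.

Choose $v\in a_ty_{A_Q,b}$ within distance $R$ of $(0,5nRe_1)$. Then $4nR\leq v_1^-\leq6nR$, and all other coordinates of $v$ have size at most $R$. Let $S$ be the set of $B\in(-\frac12,\frac12)^{mn}$ such that
\[
|v_i^++(Bv^-)_i|\leq\eta^{r_i}\qquad(1\leq i\leq m).
\]
Once the last $n-1$ columns of $B$ are chosen, the $i$-th inequality says that $B_{i1}$ lies in an interval with centre in $[-\frac14,\frac14]$ and radius $\eta^{r_i}/v_1^-<\frac14$. So $|S|\geq(3nR)^{-m}\eta$. The matrices $A\in Q$ with coordinates in $S$ therefore fill a proportion at least $\theta=2^{-mn}(3nR)^{-m}\eta$ of $Q$.

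It remains to see that the $(t+\ell)$-box of such an $A$ misses $E$. Let $A'$ lie in this box, and let $B,B'$ be the coordinates of $A,A'$ in $Q$. Then $\|B'-B\|\leq2^{1-\sigma\ell}$. By \eqref{eq:coord}, the vector $v'=u_{B'}v$ belongs to $a_ty_{A',b}$. It satisfies $(v')^-=v^-$ and
\[
|(v')_i^+|\leq\eta^{r_i}+12n^2R\,2^{-\sigma\ell}\leq2\eta^{r_i}.
\]
Hence $\|(v')^-\|_\bs\geq1$ and $\|(v')^+\|_\br\|(v')^-\|_\bs\leq(12nR)^{1/\sigma}\eta<\eps/2$. Since $t\geq T$, it follows from \eqref{eq:dani} that $A'\notin E$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:b}}
Take $\theta$ and $\ell$ from Lemma \ref{lem:hole}, and put
\[
F(Q)=H/\theta+f(Q).
\]
Let $Q$ be a $t$-box with $t\geq T$, and let $\Sigma$ be the sum of $F(Q')|Q'|/|Q|$ over the $(t+\ell)$-boxes $Q'\subset Q$ that meet $E$. By Lemmas \ref{lem:height} and \ref{lem:hole},
\[
\Sigma\leq
\begin{cases}
(1-\theta)H/\theta+(f(Q)+H)/4&\text{if }f(Q)\leq H,\\
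H/\theta+(f(Q)+H)/4&\text{if }f(Q)>H.
\end{cases}
\]
In both cases
\[
\Sigma\leq\frac H\theta-\frac H4+\frac34f(Q)\leq\Bigl(1-\frac\theta4\Bigr)F(Q).
\]

Let $\Phi(t)$ be the finite sum of $|Q|F(Q)$ over the $t$-boxes that meet $E$. We have shown that $\Phi(t+\ell)\leq(1-\theta/4)\Phi(t)$ for $t\geq T$. As $F\geq1$, it follows that
\[
|E(T+k\ell)|\leq\Phi(T+k\ell)\leq2^{-\theta k/4}\Phi(T)\qquad(k\in\N).
\]
Lemma \ref{lem:dim} gives $\dim_HE\leq mn-\theta/(8\ell)$. Finally $\theta/\ell\gg\eps/\log(1/\eps)$, with a constant independent of $b$ and $T$. \qed

\section{Singularity on average and full dimension}\label{sec:full}

The implication (1)$\implies$(2) in Theorem \ref{thm:full} is contained in Theorem \ref{thm:A}. We now prove the converse, with an $\eps$ that depends only on the weights. Fix $L\in\N$ with $2^{\sigma L}\geq5$.

\subsection{Dual vectors}
The dual of $x\in X$ is the lattice $x^*=\{\xi:\xi\cdot v\in\Z\text{ for all }v\in x\}$. The map $x\mapsto x^*$ is a homeomorphism of $X$, being induced by $g\mapsto{}^tg^{-1}$. We have
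\[
(a_tx)^*=a_{-t}x^*,\qquad x_A^*=\{(p,\,q-{}^t\!Ap):p\in\Z^m,\ q\in\Z^n\}.
\]

\begin{lem}\label{lem:dual}
Let $b\in\R^m$ and $0<\alpha\leq1/2$. Suppose that for every $j\in\N$ there is $\xi\in x_A^*$ with $\|a_{-jL}\xi\|\leq1$ and $\idist{\xi^+\cdot b}\geq\alpha$. Then $b\in\Bad_A(\eps)$ for $\eps=2^{-L}(\alpha/d)^{2/\sigma}$.
\end{lem}

\begin{proof}
Put $\beta=(\alpha/d)^{1/\sigma}$. Given $p\in\Z^m$ and a nonzero $q\in\Z^n$, choose $j\in\N$ so that $v=a_{jL}(Aq+p-b,q)$ satisfies
\[
2^{-L}\beta\leq\|v^-\|_\bs<\beta .
\]
This is possible because $\|q\|_\bs\geq1$. For the corresponding $\xi$ we have $(a_{-jL}\xi)\cdot v\equiv-\xi^+\cdot b\pmod1$, so $\|v\|\geq\alpha/d$. But $\|v^-\|<\beta^\sigma=\alpha/d$. Hence $\|v^+\|\geq\alpha/d$, and so $\|v^+\|_\br\geq\beta$. By \eqref{eq:dani}, $\|q\|_\bs\|Aq+p-b\|_\br\geq2^{-L}\beta^2$.
\end{proof}

\subsection{A greedy sequence}

\begin{prop}\label{prop:greedy}
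Let $A$ be singular on average. There are vectors $\xi_1,\xi_2,\ldots\in x_A^*$ and positive integers $\tau_1<\tau_2<\cdots$, possibly finite in number, with the following properties.
\begin{enumerate}
\item For every $j\in\N$ there is $k$ with $\|a_{-jL}\xi_k\|\leq1$.
\item The numbers $\rho_k=\|(a_{-\tau_kL}\xi_k)^+\|$ lie in $[2^{-L},1]$.
\item $\#\{k:\tau_k\leq J\}=o(J)$ as $J\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For a nonzero $\xi\in x_A^*$, let $I(\xi)$ be the set of $j\in\N$ with $\|a_{-jL}\xi\|\leq1$, that is, with
\begin{equation}\label{eq:interval}
\|\xi^+\|_\br\leq2^{jL},\qquad\|\xi^-\|_\bs\leq2^{-jL}.
\end{equation}
This is an interval of integers. By Minkowski's theorem every $j\in\N$ lies in some $I(\xi)$, and by discreteness it does so for only finitely many $\xi$.

Start with $j_1=1$. Given $j_k$, choose $\xi_k$ with $j_k\in I(\xi_k)$ and $\sup I(\xi_k)$ as large as possible. Stop if this supremum is infinite, and otherwise put $j_{k+1}=\max I(\xi_k)+1$. Then (1) holds. Let $\tau_k=\min I(\xi_k)$. For $k\geq2$,
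\begin{equation}\label{eq:interlace}
j_{k-1}<\tau_k\leq j_k ,
\end{equation}
because if $\tau_k\leq j_{k-1}$, then $\xi_k$ would have been a better choice than $\xi_{k-1}$. In particular the $\tau_k$ are strictly increasing.

For (2), the bound $\rho_k\leq1$ holds since $\tau_k\in I(\xi_k)$. The lower bound follows from $\|\xi_k^+\|_\br\geq2^{(\tau_k-1)L}$, which we now check. If $\tau_k>1$, the first inequality in \eqref{eq:interval} must fail at $j=\tau_k-1$. If $\tau_k=1$, it is enough that the integer vector $\xi_k^+$ be nonzero. Were it zero, $\xi_k^-$ would be a nonzero integer vector, contrary to the second inequality in \eqref{eq:interval}.

For (3), fix $h\in\N$ and let $K$ be the compact set $\{x:x^*\in K_{2^{-hL}}\}$. By Lemma \ref{lem:sing}, only $o(J)$ of the integers $j\leq J$ have $a_{jL}x_A\in K$. If $a_{j_kL}x_A\notin K$, some nonzero $\xi\in x_A^*$ has $\|a_{-j_kL}\xi\|<2^{-hL}$. Then $I(\xi)$ contains $j_k,\dots,j_k+h$, so either $j_{k+1}>j_k+h$ or the sequence stops at $k$. Therefore
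\[
\#\{k:j_k\leq J\}\leq o(J)+J/h+1 .
\]
As $h$ is arbitrary, the left side is $o(J)$, and \eqref{eq:interlace} gives (3).
\end{proof}

\subsection{The proof of Theorem \ref{thm:full}}
Let $A$ be singular on average, and take $\xi_k$, $\tau_k$, $\rho_k$ from Proposition \ref{prop:greedy}. For each $k$ choose an index $i=i(k)$ with $2^{-r_i\tau_kL}|(\xi_k^+)_i|=\rho_k$, and put $z_k=\frac122^{-r_i\tau_kL}e_i\in\R^m$. For $l>k$ we have $\tau_l-\tau_k\geq l-k$, and so $|\xi_k^+\cdot z_l|\leq\frac12\rho_k5^{-(l-k)}$. Thus
\begin{equation}\label{eq:z}
|\xi_k^+\cdot z_k|=\frac{\rho_k}2\leq\frac12,\qquad\sum_{l>k}|\xi_k^+\cdot z_l|\leq\frac{\rho_k}8 .
\end{equation}
Let $Z$ be the set of all sums $\sum_k\gamma_kz_k$ with $\gamma_k\in\{0,1\}$, and let $\eps$ be the constant of Lemma \ref{lem:dual} for $\alpha=2^{-L-3}$. We claim that
\begin{equation}\label{eq:sum}
\Bad_A(\eps)-Z=\R^m .
\end{equation}

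Given $b_0\in\R^m$, define $b_k=b_{k-1}+\gamma_kz_k$ inductively, choosing $\gamma_k\in\{0,1\}$ so that $\idist{\xi_k^+\cdot b_k}\geq\rho_k/4$. This is possible because the two candidate values of $\xi_k^+\cdot b_k$ are at distance $\rho_k/2$ in $\R/\Z$. By \eqref{eq:z}, the point $b=b_0+\sum_k\gamma_kz_k$ satisfies
\[
\idist{\xi_k^+\cdot b}\geq\rho_k/8\geq\alpha\quad\text{for every }k .
\]
Proposition \ref{prop:greedy}(1) and Lemma \ref{lem:dual} give $b\in\Bad_A(\eps)$, which proves \eqref{eq:sum}.

By Proposition \ref{prop:greedy}(3), there are only $2^{o(J)}$ choices for the $\gamma_k$ with $\tau_k\leq J$. The remaining terms add up to a vector of norm at most $2^{-\sigma LJ}$. Hence, for any fixed $\kappa>0$ and every $0<\delta\leq1$, the set $Z$ can be covered by $\ll_{A,\kappa}\delta^{-\kappa}$ balls of radius $\delta$. By \eqref{eq:sum}, a cover of $\Bad_A(\eps)$ by balls of radii $\delta_i\leq1$ becomes a cover of $\R^m$ when the $i$-th ball is replaced by $\ll_{A,\kappa}\delta_i^{-\kappa}$ balls of radius $2\delta_i$. Thus $m\leq\dim_H\Bad_A(\eps)+\kappa$. Letting $\kappa\to0$ completes the proof. \qed

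\end{document}
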